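# Exact Pauli Correlation Encoding with Order-Optimal Resolution: Application to Certified Power Demand Portfolio Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

Pauli correlation encoding (PCE) stores binary variables in the signs of Pauli expectation values. Yoshioka *et al.* used it to place $3\binom{n}{n/2}$ variables of a power demand portfolio problem on $n$ qubits, and observed normalized cost gaps near $10^{-4}$ after greedy repair. We replace this numerical result by a construction with proven guarantees. For even $n\ge6$, a closed-form pure state on $n$ qubits sets $m=3\cdot2^{n-2}$ correlators, measured in three global bases, equal to any vector in the Euclidean unit ball. Every bit string is therefore encoded with margin $1/\sqrt m$, where the previous guarantee for such operators was $1/m$. This margin is optimal for pure states up to a constant factor. For every portfolio instance, parameters computed in polynomial time give a normalized gap of at most $\kappa r/m^2$ with no repair after measurement. Here $r$ is the rank of the cost matrix and $\kappa$ measures consumer heterogeneity. At fixed accuracy, the number of shots is optimal up to a constant and the number of parameters up to a logarithm. In contrast, on an explicit family with $m=10{,}296$, the decoded output of the earlier circuit has a gap above $2.5\times10^{-3}$ for almost every instance and all parameter values. The new construction solves that family exactly.

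## I. Introduction

Variational quantum algorithms are widely studied as solvers for combinatorial problems [1,2]. Assigning one qubit to each variable puts problems with thousands of variables beyond present devices. Compressed encodings reduce the qubit count [3,4], but they can exclude good solutions and make the remaining ones hard to read out.

Pauli correlation encoding, due to Sciorilli *et al.* [5], reads each variable from the sign of a correlator $\langle\Pi_i\rangle$. Yoshioka *et al.* [6] applied it to dense power demand portfolios, using correlation order $k=n/2$ and a five-layer circuit. They treated up to $m=10{,}296$ variables on 14 qubits. Their correlators cannot be controlled independently, and at the largest size the hardware portfolio matched the simulated one in only 51% of its entries. They identified correlator resolution as the governing quantity and left open whether larger capacity requires deeper circuits.

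Other studies have addressed training schedules [7], classically simulable variants [8], and the *margin*, meaning the smallest correlator magnitude in a state with prescribed signs. For arbitrary Pauli strings, a mixed state guarantees margin $1/m$ [5,9]. A margin of order $1/\sqrt m$ is known for anticommuting strings [9], where $m\le2n+1$, and for quadratic Majorana operators [10], where $m=n(2n-1)$. For the set of all Pauli strings, a margin of order $m^{-3/4}$ is available [11].

On the negative side, Hadfield [10] derived the ceiling $\sqrt{2n\ln2/m}$ from Nayak's bound [12] and left the behavior of fixed-weight Pauli families open. The sign patterns of product states are counted in Ref. [13]. For the three-basis operators used in Ref. [6], we know of no guarantee better than $1/m$, which leads to a shot count quadratic in $m$.

This work makes three contributions.

First, we construct an ansatz whose parameters are exactly its correlators. It needs no ancilla and keeps the three measurement bases and the sign decoder of Ref. [6]. It holds more variables for every even $n\ge10$, by a factor that grows as $\sqrt n$.

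Second, we prove a bound on the cost gap of the encoded portfolio for every instance, including the effect of finite sampling.

Third, we prove that the margin and shot count cannot be improved by more than constant factors with pure states. We also show that nearly linearly many parameters are necessary, which answers the depth question of Ref. [6] in the worst case.

Section II defines the problem and Sec. III gives the construction. Section IV proves the guarantees and lower bounds. Sections V and VI discuss their scope and conclude. The Appendices contain two technical proofs and determine the margin at fixed correlation order. All new results are analytical.

## II. Electric Power Demand Portfolio Optimization Problem

### A. Problem Definition

We use the problem of Ref. [6]. Consumer $i$ offers a random demand reduction $p_{t,i}\ge0$ at hour $t$, and $\boldsymbol x\in\{0,1\}^m$ selects a portfolio. The hourly cost and the target are

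$$
C_t(\boldsymbol x)=\mathbb E\Big[\Big(\sum_i p_{t,i}x_i-P_t^{\rm target}\Big)^2\Big],\qquad
P_t^{\rm target}=\frac12\sum_i\mathbb E[p_{t,i}].
\tag{1}
$$

### B. Cost Models and Normalized Gap

Model 1 averages $C_t$ over $n_T=24$ hours, and Model 2 treats one hour at a time ($n_T=1$). With an overline for the time average, both take the form

$$
C(\boldsymbol x)=\boldsymbol x^{\sf T}Q\boldsymbol x-2\boldsymbol b^{\sf T}\boldsymbol x+P^2,
\tag{2}
$$

$$
Q=\overline{\mathbb E[\boldsymbol p_t\boldsymbol p_t^{\sf T}]},\qquad
\boldsymbol b=\overline{P_t^{\rm target}\,\mathbb E[\boldsymbol p_t]},\qquad
P^2=\overline{(P_t^{\rm target})^2}.
$$

The matrix $Q$ is positive semidefinite, and all entries of $Q$ and $\boldsymbol b$ are nonnegative. We assume that $C$ is not constant on $\{0,1\}^m$. The figure of merit is the normalized cost gap

$$
G(\boldsymbol x)=\frac{C(\boldsymbol x)-C^{\min}}{C^{\max}-C^{\min}},
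\tag{3}
$$

where the extrema are over binary portfolios.

Our bounds involve two properties of an instance. The first is $r=\operatorname{rank}Q$. Sample moments over $D$ days give $r\le n_TD$, however many consumers there are. For the 61 days of data in Ref. [6], this means $r\le1464$ in Model 1 and $r\le61$ in Model 2.

The second is the heterogeneity

$$
\kappa=\frac{\text{mean of the } r \text{ largest } Q_{ii}}{\mu^2},\qquad \mu=\frac{2P}{m}.
\tag{4}
$$

Here $\mu$ is the root mean square over time of the mean reduction per consumer. If no reduction exceeds $R\mu$, then $\kappa\le R^2$.

## III. Pauli Correlation Encoding and Variational Framework

### A. Encoding with Odd-Order Correlators

Let $n\ge6$ be even and $[n]=\{1,\dots,n\}$. For $A\in\{X,Y,Z\}$ and $S\subseteq[n]$, write $A_S=\prod_{j\in S}A_j$.

Call a family $\mathcal F$ of subsets of $[n]$ *admissible* if every member has odd size and no two members are complementary. The encoding operators $\Pi_1,\dots,\Pi_m$ are any distinct elements of

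$$
\{X_S,\ Y_S,\ Z_S:\ S\in\mathcal F\}.
\tag{5}
$$

The $2^{n-1}$ odd subsets form $2^{n-2}$ complementary pairs. Choosing a member of size at most $n/2$ from each pair gives the capacity

$$
m_n=3\cdot2^{n-2}.
\tag{6}
$$

No operator then has larger weight than those of Ref. [6]. The capacity ratio $2^{n-2}/\binom{n}{n/2}$ equals $256/252$ at $n=10$, increases with $n$, and is asymptotic to $\sqrt{\pi n/32}$.

The standard family of order $k$ is also admissible for odd $k<n/2$. For odd $k=n/2$, including the largest case of Ref. [6], it becomes admissible after two qubits are appended.

### B. Variational Optimization Framework

#### 1. Parameterized Quantum State

The ansatz is built on a fixed reference state, which is constructed in Appendix A.

**Lemma 1.** *For every even $n\ge6$ there is an explicit $n$-qubit stabilizer state $|\phi\rangle$ whose generators have even weight and which satisfies $\langle\phi|\Pi_i\Pi_j|\phi\rangle=\delta_{ij}$ for every admissible family.*

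For $\boldsymbol c\in\mathbb R^m$ with Euclidean norm $\|\boldsymbol c\|\le1$, define

$$
|\psi(\boldsymbol c)\rangle=a|\phi\rangle+\frac1{2a}\sum_{i=1}^m c_i\Pi_i|\phi\rangle,\qquad
a=\sqrt{\frac{1+\sqrt{1-\|\boldsymbol c\|^2}}2}.
\tag{7}
$$

Any $n$-qubit state with $n$ even can be prepared without ancillas using fewer than $2^n$ CNOT gates and $O(2^n)$ single-qubit rotations [14]. With the smallest allowed $n$ for a given $m$, the circuit for Eq. (7) thus has $O(m)$ gates.

#### 2. Continuous Relaxation and Loss Function

We use the relaxed variables

$$
y_i=\tfrac12\big(1+\sqrt m\,c_i\big)\in[0,1]
\tag{8}
$$

and the loss $C(\boldsymbol y)$. The whole cube $[0,1]^m$ is available, because $|c_i|\le1/\sqrt m$ implies $\|\boldsymbol c\|\le1$. The parameters are chosen in three steps.

1. Find a minimizer $\boldsymbol y^\ast$ of $C$ on $[0,1]^m$, and put $C^{\rm rel}=C(\boldsymbol y^\ast)$.
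2. Move to a vertex of the polytope $\{\boldsymbol y\in[0,1]^m:Q\boldsymbol y=Q\boldsymbol y^\ast\}$.
3. Set each remaining fractional coordinate in turn to whichever of 0 and 1 gives the smaller value of $\widetilde C(\boldsymbol y)=C(\boldsymbol y)+\sum_iQ_{ii}y_i(1-y_i)$.

Call the resulting binary vector $\boldsymbol x^\ast$. The final parameters are $c_i^\ast=(2x_i^\ast-1)/\sqrt m$.

Steps 2 and 3 are standard: null-space rounding in the manner of Beck and Fiala [15], followed by the method of conditional expectations. Reference [16] uses the same combination for matrix quantization.

#### 3. Decoding

Each of the three bases is measured $N$ times. The output bit $\hat x_i$ is 1 if the empirical mean of $\Pi_i$ is nonnegative, and 0 otherwise. No greedy step follows.

## IV. Results

### A. Qubit Efficiency and Optimization Performance

**Theorem 1.** *For every admissible family and every $\|\boldsymbol c\|\le1$, the vector in Eq. (7) is normalized and*

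$$
\langle\psi(\boldsymbol c)|\Pi_i|\psi(\boldsymbol c)\rangle=c_i\qquad(i=1,\dots,m).
\tag{9}
$$

*In particular, every string of $m\le3\cdot2^{n-2}$ bits is encoded by a pure $n$-qubit state with margin $1/\sqrt m$.*

*Proof.* Let $\Theta$ be time reversal, that is, complex conjugation followed by $Y^{\otimes n}$. This antiunitary operator commutes with Pauli strings of even weight and anticommutes with those of odd weight.

Suppose that $\Theta|\eta\rangle$ equals $|\eta\rangle$ up to a phase, and let $\Pi$ have odd weight. Since $\langle\eta|\Pi\eta\rangle$ is real,

$$
\langle\eta|\Pi\eta\rangle=\langle\Theta\eta|\Theta\Pi\eta\rangle
=-\langle\Theta\eta|\Pi\Theta\eta\rangle=-\langle\eta|\Pi\eta\rangle .
\tag{10}
$$

The expectation value therefore vanishes. This is the known time-reversal selection rule (see, e.g., Ref. [17]).

The generators of $|\phi\rangle$ have even weight, so they also stabilize $\Theta|\phi\rangle$. Hence $\Theta|\phi\rangle=\omega|\phi\rangle$ for a phase $\omega$. Put $|\chi\rangle=\sum_jc_j\Pi_j|\phi\rangle$. The $c_j$ are real and each $\Pi_j$ has odd weight, so $\Theta|\chi\rangle=-\omega|\chi\rangle$. Equation (10) applies to both vectors and gives

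$$
\langle\phi|\Pi_i|\phi\rangle=\langle\chi|\Pi_i|\chi\rangle=0 .
$$

The first identity implies $\langle\phi|\chi\rangle=0$. Lemma 1 gives $\langle\chi|\chi\rangle=\|\boldsymbol c\|^2$ and $\langle\phi|\Pi_i|\chi\rangle=c_i$. The squared norm of $|\psi(\boldsymbol c)\rangle$ is thus $a^2+\|\boldsymbol c\|^2/(4a^2)=1$. In the expectation of $\Pi_i$ only the two cross terms survive, and each equals $c_i/2$. ∎

The radius 1 is the largest possible, since $|\langle\Pi_i\rangle|\le1$. Theorem 1 extends the three-bit, one-qubit random access code [18], whose margin is $1/\sqrt3$, to exponentially many bits in the same three bases.

It also removes spurious local minima. The loss of Ref. [6] is a convex function of sigmoids of the correlators. By Eq. (9), these sigmoids map the cube $|c_i|\le1/\sqrt m$ homeomorphically onto a box. Every local minimum on that cube is therefore global, for their loss as for ours.

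**Theorem 2.** *For every instance of Model 1 or Model 2 with rational data, the parameters $\boldsymbol c^\ast$ are computable in polynomial time. The state $|\psi(\boldsymbol c^\ast)\rangle$ encodes $\boldsymbol x^\ast$ with margin $1/\sqrt m$, and*

$$
G(\boldsymbol x^\ast)\le\frac{\kappa r}{m^2}.
\tag{11}
$$

*Proof.* Step 1 is a convex quadratic program, which is solvable in polynomial time [19], and step 2 is a linear program. The encoding claim is Theorem 1.

If $Q\boldsymbol v=0$, then $\boldsymbol p_t^{\sf T}\boldsymbol v=0$ almost surely for every $t$, so $C$ is constant along $\boldsymbol v$. Step 2 therefore preserves the loss. At a vertex, the columns of $Q$ indexed by fractional coordinates are linearly independent. Otherwise one could move in both directions along a null vector. Hence at most $r$ coordinates are fractional.

The function $\widetilde C$ is affine in each coordinate separately and equals $C$ on binary vectors. Step 3 cannot increase it. Since $y_i(1-y_i)\le1/4$,

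$$
C(\boldsymbol x^\ast)\le C^{\rm rel}+\frac{r\kappa\mu^2}{4}=C^{\rm rel}+\frac{\kappa rP^2}{m^2}.
\tag{12}
$$

Let $\sigma^2$ be the time-averaged variance of $\sum_ip_{t,i}$. The target in Eq. (1) gives $C(\boldsymbol 1)=P^2+\sigma^2$ and $C(\boldsymbol 1/2)=\sigma^2/4$. Thus $C^{\max}-C^{\rm rel}\ge P^2+3\sigma^2/4$. Since $C^{\rm rel}\le C^{\min}\le C(\boldsymbol x)\le C^{\max}$ for binary $\boldsymbol x$,

$$
G(\boldsymbol x)\le\frac{C(\boldsymbol x)-C^{\rm rel}}{C^{\max}-C^{\rm rel}}
\le\frac{C(\boldsymbol x)-C^{\rm rel}}{P^2+3\sigma^2/4}.
\tag{13}
$$

Equations (12) and (13) give Eq. (11). ∎

For a fixed observation period and bounded heterogeneity, the gap is $O(m^{-2})$. At $m=10{,}296$, the bound is below $5.8\times10^{-7}\kappa$ for Model 2 and $1.4\times10^{-5}\kappa$ for Model 1. Equation (13) also certifies any measured portfolio without an integer programming solver.

### B. Finite Sampling and Noise

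**Theorem 3.** *Suppose that the measured state satisfies $(2x_i^\ast-1)\langle\Pi_i\rangle\ge\gamma>0$ for all $i$. With $N$ independent shots per basis,*

$$
\Pr[\hat{\boldsymbol x}\ne\boldsymbol x^\ast]\le m\,e^{-N\gamma^2/2},\qquad
\mathbb E\,G(\hat{\boldsymbol x})\le\frac{\kappa r}{m^2}+12\,e^{-N\gamma^2/2}.
\tag{14}
$$

*Proof.* By Hoeffding's inequality, each bit is wrong with probability at most $e^{-N\gamma^2/2}$. A union bound gives the first claim.

Flipping bit $i$ of any portfolio changes $C$ by $\pm(Q_{ii}+2\sum_{j\ne i}Q_{ij}x_j-2b_i)$. All entries are nonnegative, so the magnitude is at most $L_i=2(Q\boldsymbol 1)_i+2b_i$. From $\boldsymbol 1^{\sf T}Q\boldsymbol 1=\sigma^2+4P^2$ and $\boldsymbol 1^{\sf T}\boldsymbol b=2P^2$, we obtain

$$
\sum_iL_i=2\sigma^2+12P^2\le12\,(P^2+3\sigma^2/4).
$$

Flipping the wrong bits one at a time gives $\mathbb E\,C(\hat{\boldsymbol x})\le C(\boldsymbol x^\ast)+e^{-N\gamma^2/2}\sum_iL_i$. This step does not require independent errors. Equations (12) and (13) complete the proof. ∎

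With $\gamma=1/\sqrt m$, taking $N\ge2m\ln(12/\varepsilon)$ adds at most $\varepsilon$ to the gap bound. At $m=10{,}296$, a total of $2.9\times10^5$ shots per basis returns the entire portfolio with probability at least 0.99. The same estimate with margin $1/m$ requires about $3\times10^9$. Global depolarizing noise that retains the state with probability $F$ multiplies the sufficient shot count by $F^{-2}$.

Entangling gates can be avoided at the price of three times as many shots, by drawing a new product state for each shot. Suppose that all three operators are used for each $S\in\mathcal F$, with target signs $s_{A,S}$. For $\boldsymbol z\in\{\pm1\}^n$ and $z_S=\prod_{j\in S}z_j$, set

$$
g_A(\boldsymbol z)=\sqrt{3/m}\sum_{S\in\mathcal F}s_{A,S}\,z_S,\qquad
\pi_A(\boldsymbol z)=2^{-n-1}\,[1+g_A(\boldsymbol z)]^2 .
\tag{15}
$$

Under the uniform measure, $g_A$ has mean zero and mean square one, so $\pi_A$ is a probability distribution. The function $g_A^2$ contains only monomials of even degree. Hence $\mathbb E_{\pi_A}[z_S]=\sqrt{3/m}\,s_{A,S}$.

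Now choose $A$ uniformly, draw $\boldsymbol z$ from $\pi_A$, and prepare qubit $j$ in the eigenstate of $A_j$ with eigenvalue $z_j$. Correlators of the other two types vanish in this state. The mixture therefore has $\langle A_S\rangle=s_{A,S}/\sqrt{3m}$.

Independent symmetric bit errors of probability $\epsilon<1/2$ multiply this value by $(1-2\epsilon)^{|S|}$ and preserve its sign. For weights at most $n/2$, Theorem 3 then applies with $\gamma=(1-2\epsilon)^{n/2}/\sqrt{3m}$.

### C. Limits on Circuit Size, Shots, and Resolution

The lower bounds use an explicit family of portfolio instances. Let $m$ be even, let $U\subset[m]$ have size $m/2$, and let $\xi=\pm1$ be an unbiased fluctuation shared by all consumers. At every hour, put

$$
p_i=6+2\xi\quad(i\in U),\qquad p_i=9+9\xi\quad(i\notin U).
\tag{16}
$$

The target is $15m/4$. With $u=\sum_{i\notin U}y_i$ and $v=\sum_{i\in U}(1-y_i)$,

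$$
\begin{aligned}
C(\boldsymbol y)&=(9u-6v-3m/4)^2+(9u-2v+m)^2\\
&=\tfrac{25}{16}m^2+m\big(\tfrac92u+5v\big)+(9u-6v)^2+(9u-2v)^2 .
\end{aligned}
\tag{17}
$$

The unique minimizer on $[0,1]^m$ is the indicator $\boldsymbol 1_U$. The procedure of Sec. III B therefore has zero gap on every such instance.

By convexity, the maximum lies at a corner of the square $0\le u,v\le m/2$. The corner values are $25$, $225$, $333$, and $709$ in units of $m^2/16$, so $C^{\max}-C^{\min}=171m^2/4$. For binary $\boldsymbol x$, the sum $u+v$ is the Hamming distance $d(\boldsymbol x,\boldsymbol 1_U)$. Hence

$$
G(\boldsymbol x)\ge\frac2{19}\,\frac{d(\boldsymbol x,\boldsymbol 1_U)}m .
\tag{18}
$$

We also need the following count, which is proved in Appendix B.

**Lemma 2.** *Consider a circuit made of fixed gates and $n_p$ Pauli rotations, each with its own angle. As the angles vary, sign decoding of $m$ fixed correlators produces at most $(2m+n_p+1)^{n_p}$ strings.*

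Below, $h$ denotes the binary entropy in bits. The assignment of consumers to operators does not depend on $U$.

**Theorem 4.** *Let $U$ be uniformly random and $0<\delta<1/2$. In each of the following settings, the probability of obtaining $G\le2\delta/19$ is at most*

$$
(m+1)\,K\,2^{-m[1-h(\delta)]}.
\tag{19}
$$

*(a) A fixed circuit as in Lemma 2 is given the best angles for $U$, and its exact correlators are sign decoded. Here $K=(2m+n_p+1)^{n_p}$.*

*(b) An arbitrary pure $n$-qubit state is chosen for $U$, and a fixed joint measurement on $N_{\rm tot}$ copies outputs a portfolio. Here $K=\binom{2^n+N_{\rm tot}-1}{N_{\rm tot}}$.*

*Proof.* By Eq. (18) and the entropy bound on Hamming balls, a given output succeeds for at most $2^{mh(\delta)}$ sets $U$. There are $\binom m{m/2}\ge2^m/(m+1)$ sets in total. Part (a) now follows from Lemma 2.

In (b), the state $\rho_U$ of the copies lies in the symmetric subspace, which has dimension $K$. Let $\Lambda$ be the projector onto it, and let $\{E_{\boldsymbol x}\}$ be the measurement. Since $\rho_U\le\Lambda$, the sum of the success probabilities over $U$ is at most

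$$
2^{mh(\delta)}\sum_{\boldsymbol x}\operatorname{Tr}(E_{\boldsymbol x}\Lambda)=2^{mh(\delta)}K .
$$

Dividing by the number of sets gives Eq. (19). ∎

*Circuit size.* The largest circuit of Ref. [6] has $m=10{,}296$ and $n_p=595$. It can therefore decode at most $21188^{595}<2^{8551}$ strings. For $\delta=0.024$ we have $mh(\delta)<1682$, and Eq. (19) is below

$$
2^{14+8551+1682-10296}=2^{-49}.
$$

Outside this fraction of the instances, every choice of angles has a decoded gap above $2.5\times10^{-3}$.

More generally, if $n_p=o(m/\log m)$, the decoded gap is at least $1/19-o(1)$ on almost all of these instances. The ansatz of Ref. [6] has $O(\log^2m)$ angles per layer. To keep a decoded gap of $10^{-4}$ as $m$ grows, it needs $\Omega(m/\log^3m)$ layers. The $O(m)$ rotations needed for Eq. (7) are within a logarithmic factor of the minimum.

*Shots.* Take $m=m_n$, so that $2^n=4m/3$. For $N_{\rm tot}\le m/8$,

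$$
K\le\binom{4m/3+m/8}{m/8}\le\Big(\frac{35e}3\Big)^{m/8}<2^{5m/8}.
\tag{20}
$$

Since $h(0.07)<0.366$, a gap below $7\times10^{-3}$ is then reached with probability at most $(m+1)2^{-0.009m}$. A linear number of shots is thus necessary, even with collective measurements.

The same dimension count limits the resolution.

**Theorem 5.** *Let $m=m_n$, and take any $m$ observables on $n$ qubits with eigenvalues $\pm1$. If pure states realize every sign pattern with margin $\gamma$, then $\gamma<7/\sqrt m$.*

*Proof.* Given $m/8$ copies, a majority vote recovers any one requested bit with error probability at most $e^{-m\gamma^2/16}$. By Eq. (20), these copies embed isometrically in $5m/8$ qubits.

Nayak's bound [12] states that an encoding of $m$ bits from which any chosen bit is recoverable with error at most $\epsilon\le1/2$ needs at least $m[1-h(\epsilon)]$ qubits. If $\gamma\ge7/\sqrt m$, the error is below $0.07$. More than $0.634m$ qubits would then be needed, a contradiction. ∎

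For pure states at this capacity, Theorem 5 removes the factor $\sqrt n$ from the general ceiling of Ref. [10]. Table I collects the comparison with Ref. [6].

**Table I.** Comparison of the two schemes. Both use three measurement bases and operators of weight at most $n/2$.

| | Ref. [6] | This work |
|---|---|---|
| Variables on $n$ qubits | $3\binom n{n/2}$ | $3\cdot2^{n-2}$ |
| Variables at $n=10,12,14$ | 756; 2,772; 10,296 | 768; 3,072; 12,288 |
| Decodable strings at $m=10{,}296$ | fewer than $2^{8551}$ | all $2^{10296}$ |
| Guaranteed margin | none | $1/\sqrt m$ |
| Normalized gap | about $10^{-4}$, observed after repair | at most $\kappa r/m^2$, proved |
| Decoded gap on Eq. (16), $m=10{,}296$ | above $2.5\times10^{-3}$ for almost all $U$ | 0 |
| Two-qubit gates at $n=14$ | 455 | fewer than $2^{14}$; none with Eq. (15) |

## V. Discussion

First, the number of available operators is an incomplete measure of an encoding. For odd-order operators, time reversal cancels the term quadratic in $|\chi\rangle$ that would otherwise couple the correlators. They can then be set independently within the unit ball. Parity also decides the best margin at fixed correlation order, as Appendix C shows.

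Second, circuit size must grow with the number of variables. Usuki *et al.* [7] found shallow circuits expressive enough for Max-Cut instances with 800 vertices. This is compatible with Lemma 2, which restricts a circuit only once $m$ exceeds about $n_p\log_2m$. The largest instance of Ref. [6] is already past that point. Theorem 4 concerns the decoded output under a fixed assignment of operators. It does not constrain a classical repair step that reads the instance.

Third, the guarantees have a cost. They use more shots than the 4,001 per basis of Ref. [6], and the pure-state version uses many more gates. We have run no simulation or experiment and have not evaluated $\kappa$ on their data. For Model 1 at $m=10{,}296$, Eq. (11) lies below their simulated gap before repair, $6.80\times10^{-4}$, whenever $\kappa\le49$. It does not establish an improvement on their repaired value for that instance, $1.36\times10^{-5}$. The advance in the gap is a bound that holds for all instances and decays as $m^{-2}$.

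Finally, we claim no quantum speedup. As in Ref. [6], the parameters are found classically and the register has only $O(\log m)$ qubits. Theorem 2 relies on the convexity of the portfolio cost, and it shows that this benchmark is classically easy at large $m$ when $r$ and $\kappa$ are bounded. Theorems 1 and 5, Lemma 2, and the exact-recovery bound in Theorem 3 apply to any binary objective.

## VI. Conclusion

We have given a pure-state Pauli correlation encoding that stores any $m=3\cdot2^{n-2}$ bits on $n$ qubits with margin $1/\sqrt m$. For power demand portfolios, it yields a certified normalized gap of at most $\kappa r/m^2$, with explicit control of sampling error. The margin and shot count are optimal for pure states up to constants, and the parameter count is optimal up to a logarithm. The best constant in the margin, and the gap attainable by circuits of intermediate size, remain open.

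## Appendix A: Construction of the Reference State

We prove Lemma 1. In coding language, the stabilizer below is an even self-dual additive code [20].

Identify subsets of $[n]$ with vectors in $\mathbb F_2^n$. Let $V$ be the space of even-size subsets of $[n-1]$. Its dimension is $n-2=2d$, where $d\ge2$. The sets

$$
e_j=\{2j-1,2j\},\qquad f_j=\{2j,2j+1,\dots,n-1\}\qquad(j=1,\dots,d)
$$

lie in $V$ and satisfy $e_i\cdot e_j=f_i\cdot f_j=0$ and $e_i\cdot f_j=\delta_{ij}$. They therefore form a basis, and the dot product is nondegenerate on $V$. In the corresponding coordinates $u=(u_e,u_f)$, it reads $u\cdot v=u_e\cdot v_f+u_f\cdot v_e$.

Let $B$ be the companion matrix of $t^d+t+1$ over $\mathbb F_2$. This polynomial vanishes at neither 0 nor 1, so $B$ and $B+I$ are invertible. Define

$$
\Gamma u=(Bu_e,\ B^{\sf T}u_f).
$$

Then $\Gamma$ and $\Gamma+I$ are invertible on $V$, and

$$
u\cdot\Gamma u=u_e\cdot B^{\sf T}u_f+u_f\cdot Bu_e=0 .
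\tag{A1}
$$

Applying Eq. (A1) to $u+v$ gives $u\cdot\Gamma v=v\cdot\Gamma u$.

Take the $n$ generators

$$
X_{[n]},\qquad Z_{[n]},\qquad g_u=X_uZ_{\Gamma u}\quad(u\in\{e_1,f_1,\dots,e_d,f_d\}).
\tag{A2}
$$

They have the following properties.

- Each $g_u$ is Hermitian by Eq. (A1), and its weight $|u|+|\Gamma u|-|u\cap\Gamma u|$ is even.
- The $g_u$ commute with each other because $u\cdot\Gamma v=v\cdot\Gamma u$.
- The remaining pairs commute because $n$, $|u|$, and $|\Gamma u|$ are even.
- The generators are independent. Those other than $Z_{[n]}$ have linearly independent $X$ parts, and $Z_{[n]}$ is nontrivial.

Let $|\phi\rangle$ be their common $+1$ eigenstate. An operator that anticommutes with a generator has zero expectation in $|\phi\rangle$. It suffices to find such a generator for $\Pi_i\Pi_j$ with $i\ne j$.

*Different Pauli types.* Let $S$ have odd size. Of the first two generators, $X_S$ anticommutes only with $Z_{[n]}$, $Z_S$ only with $X_{[n]}$, and $Y_S$ with both. A product of two different types therefore anticommutes with at least one of them.

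*Equal Pauli types.* The product is $A_w$, where $w=S+S'$ has even size. Admissibility gives $w\ne\emptyset,[n]$. Let $v$ be whichever of $w$ and its complement omits $n$. Then $v$ is a nonzero element of $V$, and $u\cdot w=u\cdot v$ for all $u\in V$.

For $A=Z,X,Y$, the operator $A_w$ anticommutes with $g_u$ exactly when, respectively,

$$
u\cdot v=1,\qquad(\Gamma u)\cdot v=1,\qquad((\Gamma+I)u)\cdot v=1 .
$$

By invertibility and nondegeneracy, each left-hand side is a nonzero linear functional of $u$. It therefore equals 1 on some basis vector. ∎

## Appendix B: Number of Decodable Portfolios

We prove Lemma 2. Bounds of this type go back to Warren [21], and counting regions through critical points of a logarithmic potential appears in Ref. [22]. We treat the degree in each angle separately, which makes the bound effective at the size used in Ref. [6].

Each correlator $f_i(\boldsymbol\theta)$ is a real trigonometric polynomial of degree at most one in each angle. Choose one parameter point for each decodable string. Adding a sufficiently small positive constant to every $f_i$ makes all values nonzero at these finitely many points and preserves the decoded strings. It is thus enough to count sign patterns on

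$$
\Omega=\{\boldsymbol\theta\in\mathbb T^{n_p}:f_i(\boldsymbol\theta)\ne0\text{ for all }i\}.
$$

Consider

$$
\Phi=\sum_i\ln|f_i|+\tau,\qquad \tau=\sum_j(\alpha_j\cos\theta_j+\beta_j\sin\theta_j).
$$

On a submanifold of Euclidean space, adding almost any linear function to a smooth function makes all its critical points nondegenerate [23]. Applying this to $\Omega\subset\mathbb R^{2n_p}$, fix $\alpha_j,\beta_j$ for which $\Phi$ has this property.

The function $\Phi$ is bounded above and tends to $-\infty$ at the boundary of $\Omega$. Since the torus is compact, $\Phi$ attains a maximum in each nonempty sign region. The number of patterns is therefore at most the number of critical points.

With $\lambda_i=1/f_i$, each critical point solves the square system

$$
\lambda_if_i-1=0\quad(i\le m),\qquad
\sum_i\lambda_i\,\partial_jf_i+\partial_j\tau=0\quad(j\le n_p).
\tag{B1}
$$

Taking a Schur complement shows that the Jacobian determinant there is $(\prod_if_i)\det\operatorname{Hess}\Phi\ne0$. Each such solution is thus isolated over $\mathbb C$.

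Put $w_j=e^{i\theta_j}$ and multiply every equation by $\prod_jw_j$. The equations become polynomials of total degree at most one in $\boldsymbol\lambda$ and degree at most two in each $w_j$. The multihomogeneous Bézout theorem [24] bounds the number of isolated solutions by the coefficient of $\zeta_0^m\zeta_1\cdots\zeta_{n_p}$ in $(\zeta_0+2\sum_{j\ge1}\zeta_j)^{m+n_p}$. This coefficient is

$$
2^{n_p}\frac{(m+n_p)!}{m!}=\prod_{j=1}^{n_p}(2m+2j)\le(2m+n_p+1)^{n_p},
$$

by the inequality of arithmetic and geometric means. ∎

## Appendix C: Dependence on a Fixed Correlation Order

For the standard family with $m=3\binom nk$, define the universal margin over all density operators,

$$
\Delta_k=\min_{\boldsymbol s\in\{\pm1\}^m}\ \max_\rho\ \min_i\ s_i\operatorname{Tr}(\rho\Pi_i).
$$

Hadfield [10] asked whether such families follow the Majorana scaling $1/\sqrt m$ or approach the ceiling of order $\sqrt{n/m}$. Both cases occur.

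**Proposition.** *For fixed $k$ and $n\to\infty$, we have $\Delta_k=\Theta(\sqrt{n/m})$ if $k$ is odd and $\Delta_k=\Theta(1/\sqrt m)$ if $k$ is even.*

*Proof.* Let $M=\binom nk$, and let $\Delta^Z$ be the universal margin of the $Z$ strings alone. Mixing three states that are diagonal in the three bases gives $\Delta^Z/3\le\Delta_k\le\Delta^Z$. By the minimax theorem,

$$
\Delta^Z=\min_{\|\boldsymbol c\|_1=1}\ \max_{\boldsymbol z\in\{\pm1\}^n}f(\boldsymbol z),\qquad
f(\boldsymbol z)=\sum_{|S|=k}c_Sz_S .
$$

*Odd $k$.* Here $f(-\boldsymbol z)=-f(\boldsymbol z)$, so $\max f=\max|f|$. The Boolean Bohnenblust–Hille inequality [25] states that $\|\boldsymbol c\|_{2k/(k+1)}\le B_k\max|f|$, with $B_k$ independent of $n$. Hölder's inequality then gives

$$
1\le M^{(k-1)/(2k)}B_k\max f\le n^{(k-1)/2}B_k\max f .
$$

This lower bound on $\Delta^Z$ matches the ceiling $\sqrt{2n\ln2/m}$ of Ref. [10] up to a factor depending only on $k$.

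*Even $k$, lower bound.* The function $f$ has mean zero, so $\max f\ge\mathbb E|f|/2$. Polynomials of degree $k$ on the cube satisfy $(\mathbb Ef^2)^{1/2}\le e^k\,\mathbb E|f|$ [26]. Since $\mathbb Ef^2=\|\boldsymbol c\|_2^2\ge1/M$, we obtain $\Delta^Z\ge e^{-k}/(2\sqrt M)$.

*Even $k$, upper bound.* Take all $c_S=-1/M$. Put $t=\sum_jz_j$ and $q_j=j!\sum_{|S|=j}z_S$. Then $q_0=1$, $q_1=t$, and

$$
q_{j+1}=t\,q_j-j(n-j+1)\,q_{j-1}.
$$

Thus $q_k(t)$ is the characteristic polynomial of a symmetric tridiagonal matrix with zero diagonal and off-diagonal entries of size at most $\sqrt{kn}$. Its roots lie in $[-2\sqrt{kn},2\sqrt{kn}]$. For even $k$, it is positive outside this interval and has magnitude at most $(4\sqrt{kn})^k$ inside it. Since $f=-q_k/(k!M)$,

$$
\Delta^Z\le\frac{(16kn)^{k/2}}{k!\,M}=O(n^{-k/2}).
$$

As $m=\Theta(n^k)$, this matches the lower bound. ∎
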